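\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}\newcommand{\W}{\mathbb W}\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}\newcommand{\CS}{\mathcal S}\newcommand{\CU}{\mathcal U}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\ee}{\mathbf e}\newcommand{\ep}{\epsilon}\newcommand{\La}{\Lambda}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
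\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The torsion of the modular Jacobians over the maximal abelian extension of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive integer $N$, we determine the quotient of $J_1(N)(\Q^{ab})_{tor}$ by the cuspidal subgroup. It is always killed by $4$, but not always by $2$. When $8\mid N$, it contains a large family of classes that come from the metaplectic cover of $\SL_2(\Q_2)$. We list all the levels at which the quotient vanishes, and we deduce that $2\varphi(N)$ kills the corresponding quotient for $J_0(N)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $N$ be a positive integer. For $i=0,1$, let $J_i(N)$ be the Jacobian of $X_i(N)$, and let $C_i(N)$ be the subgroup generated by the differences of cusps. This subgroup is finite by the theorem of Manin and Drinfeld. For prime $N$, Ogg conjectured and Mazur \cite{Ma} proved that $J_0(N)(\Q)_{tor}=C_0(N)$. The generalized Ogg conjecture is the inclusion $J_0(N)(\Q)_{tor}\subseteq C_0(N)$ for all $N$. Since the cusps are defined over cyclotomic fields, it is part of the following

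\begin{question}\label{Q}
How far is $C_i(N)$ from being the whole of $J_i(N)(\Q^{ab})_{tor}$?
\end{question}

The earlier results closest to ours are these.

$\bullet$ Ren \cite{Re} proved that $J_0(N)(\Q)[\ell^\infty]$ is cuspidal for $\ell\nmid 6N\prod_{p\mid N}(p^2-1)$. For cube-free $N$, he proved the same for the points on which $G_\Q$ acts by a quadratic character of conductor $f$ with $f^2\mid N$. Yoo \cite{Yo}, extending work of Ohta \cite{Oh}, treated the rational points for all $\ell\geq5$ with $\ell^2\nmid N$.

$\bullet$ Najman, Nie, Wei, Zhu and Zou \cite{N+} proved that the rational torsion of $J_0(N)$ and of $J_1(N)$ is cuspidal for every $N$.

$\bullet$ The same authors proved that $J_1(N)(\Q(\mu_m))[\ell^\infty]$ is cuspidal when $m\mid N$ and $\ell\nmid m\varphi(m)$. They also found non-cuspidal points of order $2$ at the levels $2p$ with $p\equiv7\pmod 8$ (\cite{N+}, Theorems 1.7 and 17.1). For prime $N\geq5$, Lupoian \cite{Lu} treated $J_1(N)(\Q(\mu_N)^+)[\ell^\infty]$ when $\ell\nmid3(N-1)$.

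Our first result holds at all levels, for all primes and over all abelian fields.

\begin{thm}\label{M1}
For every positive integer $N$,
\[4\cdot J_1(N)(\Q^{ab})_{tor}\subseteq C_1(N)\qquad\text{and}\qquad 2\varphi(N)\cdot J_0(N)(\Q^{ab})_{tor}\subseteq C_0(N).\]
\end{thm}

In particular $J_0(N)(\Q^{ab})[\ell^\infty]=C_0(N)[\ell^\infty]$ for $\ell\nmid2\varphi(N)$, which contains both main theorems of \cite{Re}. For $J_1(N)$ we answer Question~\ref{Q} completely. Put
\[\Delta(N):=J_1(N)(\Q^{ab})_{tor}/C_1(N).\]
Write $N=2^eM$ with $M$ odd, and let $\omega$ be the number of primes dividing $M$. For an odd prime $p$, define $\lambda_p:\Z_p^\times\to\F_2$ by $(\frac xp)=(-1)^{\lambda_p(x)}$. In the algebra $\CA=\F_2[X_p:p\mid N]/(X_p^2:p\mid N)$, put
\[L_p:=\lambda_p(-1)+\sum_{r\mid N,\ r\neq p}\lambda_p(r)X_r\qquad(p\mid M),\]
where $r$ runs over primes. Let $P\subseteq\CA$ be the span of the $2^\omega$ products $\prod_{p\mid M}Y_p$ with $Y_p\in\{X_p,L_p\}$. Let $\CA'$ be the span of the monomials that omit an odd number, at least three, of the variables. Finally put
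\[a:=\dim(P\cap\CA'),\qquad b:=\dim P,\qquad c:=\prod_{p^j\| M}\left(p^{\lfloor j/2\rfloor}+p^{\lfloor (j-1)/2\rfloor}+1\right).\]

\begin{thm}\label{M2}
If $M=1$, then $\Delta(N)=0$. Suppose that $M>1$.
\begin{enumerate}
\item If $e=0$ or $2$, then $\Delta(N)\simeq(\Z/2)^{2^{\omega-1}-\omega}$.
\item If $e=1$, then $\Delta(N)\simeq(\Z/2)^{2^\omega-\omega}$ when every prime dividing $M$ is $\equiv\pm1\pmod8$, and $\Delta(N)\simeq(\Z/2)^{2^\omega-\omega-1}$ otherwise.
\item If $e\geq3$, then $\Delta(N)\simeq(\Z/4)^a\oplus(\Z/2)^{c+2^\omega-\omega-1-a-b}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{list}
We have $J_1(N)(\Q^{ab})_{tor}=C_1(N)$ exactly in the following cases: $N$ is a power of $2$; or $e\in\{0,2\}$ and $\omega\leq2$; or $N=2p^j$ for a prime $p\equiv\pm3\pmod8$.
\end{cor}

For example, $\Delta(14)$ and $\Delta(24)$ have order $2$, and $\Delta(8p^2)$ has rank $p$ or $p+1$ for every odd prime $p$. For $N=264$ we have $L_3(L_{11}+X_{11})=1\in\CA'$ and $\Delta(264)\simeq\Z/4\oplus(\Z/2)^5$. So the constant $4$ in Theorem~\ref{M1} is optimal.

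We work with all levels at once, and regard the torsion classes as a representation of the adelic group $\GL_2$. Section 2 collects background. Section 3 compares this representation with the one given by the Siegel units. Its starting point is the unbounded denominators theorem combined with the Eichler--Shimura relation on product expansions, which is also the method of \cite{N+}. The sign cohomology that we use goes back to Kubert \cite{Ku}, and our computations with it are modelled on those of Das \cite{Da} and Anderson \cite{An}. Section 4 bounds the additional classes allowed by the metaplectic cover. Section 5 shows that they exist. It uses Ihara's idea \cite{Ih} of testing covers at supersingular points to prove a statement in degree two, of the kind predicted by Calegari and Venkatesh \cite{CV}. The theorems are proved in Section 6, with one computation left to the appendix.

Notations: Put $k=\Q^{ab}$, $\ee(x)=e^{2\pi ix}$ and $q=\ee(z)$. We fix a prime $\ell$ and identify $\La=\Q_\ell/\Z_\ell$ with $\mu_{\ell^\infty}$ by $\ee$. Let $G=\GL_2(\mathbb A_f)$, $S=\SL_2(\mathbb A_f)$ and $K=\SL_2(\hat\Z)$, with local factors $G_p,S_p,K_p$. We write $S_\Sigma$ for the factor of $S$ at a set of primes $\Sigma$, and $S^{(d)}$ for the factor away from $d$. Let $K_1(N)$ be the closure of $\Gamma_1(N)$ in $K$. Let $Z=\hat\Z^\times\subset G$ be the group of scalars and $\ep=-1\in Z$. Put $\delta_p=\diag(p,1)\in G_p$, $K_p^*=\delta_p^{-1}K_p\delta_p$ and $I_p=K_p\cap K_p^*$. The upper and lower unipotent matrices are $n(x)$ and $\bar n(x)$. Matrices act on the right, written $v|g$. A superscript $+$ denotes $\ep$-invariants, and $\hat H^i$ is the Tate cohomology of $\gen\ep$. We write $C(X,A)$ for the locally constant functions $X\to A$, and $C_c(X,A)$ for those of compact support.

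\section{Background materials}
Modules over locally profinite groups are smooth. The group $S_p$ is the amalgam of $K_p$ and $K_p^*$ along $I_p$, so its cohomology commutes with direct limits. We often use the following two facts. A vector fixed by $n(\Q_p)$ is fixed by $S_p$. Since $S_p$ is perfect, if $S_p$ (or $S$) acts trivially on the graded pieces of a finite filtration of a module, then it acts trivially on the module.

2.1. Let $Y(N)$ be the affine modular curve whose function field consists of the modular functions of level $N$ with Fourier coefficients in $\Q(\mu_N)$. Let $Y=\varprojlim Y(N)$, a scheme over $k$. The group $G$ acts on the functions on $Y$ (\cite{Sh}, Chapter 6). Rational matrices of positive determinant act by substitution, and $\diag(1,d)$ with $d\in\hat\Z^\times$ acts on the coefficients. Put
\[V:=H^1(Y\otimes_k\overline\Q,\mu_{\ell^\infty})=\varinjlim_NH^1(\Gamma(N),\La),\qquad E:=V^{G_k}.\]
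The actions of $S$ and $G_k$ on $V$ commute. As $k$ has trivial Brauer group, for each power $n$ of $\ell$ the group $E[n]$ is the direct limit of the groups
\[E_N:=H^1(Y(N),\mu_n)/\Q(\mu_N)^\times\subseteq H^1(\Gamma(N),\La).\]
Thus $E$ is a $G$-module, on which $\ep$ acts trivially.

Let $G_\Q$ act on $H^1(\Gamma(N),\La)$ through the Fourier coefficients, and let $\chi$ be the cyclotomic character. Then $\tau\in G_\Q$ acts on $E$ as $\diag(1,\chi(\tau))$. Put $\gen d=\diag(d^{-1},d)$. For a prime $r\nmid N\ell$, the Hecke operator $T_r$ sends the Kummer class of $f$ to that of $(f|\gen r)(rz)\prod_{j\bmod r}f((z+Nj)/r)$. It commutes with $G_\Q$, and the Eichler--Shimura relation is
\begin{equation}\label{ES}
T_r=\mathrm{Frob}_r+r\gen r\mathrm{Frob}_r^{-1}.
\end{equation}

2.2. Let $\Gamma$ be a dense subgroup of a locally profinite group $H$. The functor $A\mapsto\varinjlim_UA^{\Gamma\cap U}$, where $U$ runs over the compact open subgroups, is right adjoint to restriction from $H$ to $\Gamma$. This gives a spectral sequence
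\begin{equation}\label{ss}
H^i\big(H,\varinjlim_UH^j(\Gamma\cap U,A)\big)\Longrightarrow H^{i+j}(\Gamma,A).
\end{equation}
For $H$ open in $K$ and $\Gamma=H\cap\SL_2(\Z)$, it is a long exact sequence
\begin{equation}\label{les}
0\to H^1(H,\La)\to H^1(\Gamma,\La)\to V^H\to H^2(H,\La)\to H^2(\Gamma,\La)\to H^1(H,V)\to H^3(H,\La)\to\cdots
\end{equation}
For $p\neq\ell$ we have $H^1(K_p,\F_\ell)=H^2(K_p,\F_\ell)=0$. If $\ell=2\neq p$, then $H^3(K_p,\La)$ is cyclic, because the Sylow $2$-subgroups of $K_p$ are generalized quaternion. By Lazard's duality theorem \cite{La}, an open subgroup $H\subseteq K_\ell$ without $\ell$-torsion satisfies
\begin{equation}\label{laz}
H^2(H,\La)\simeq H^{ab}\otimes\La=0,\qquad H^3(H,\La)\simeq\La.
\end{equation}
Let $K'=\prod K_p'$ be the kernel of the $\ell$-primary part of the character $K\to\Z/12$.

\begin{lem}\label{coh}
We have $V^K=0$. If $\ell=2$, then $H^2(K_2,\La)=0$ and the following hold.
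\begin{enumerate}
\item $H^1(K,V)$ embeds in $\bigoplus_pH^3(K_p',\La)$. The $p$-component of the embedding factors through restriction to $K_p$, and each summand has at most one element of order $2$.
\item Let $K^\circ$ be a proper open subgroup of $\prod_{p>2}K_p$ which is a product of factors $K_p$ and of pro-$p$ factors. Then $H^1(K_2,V^{K^\circ})=H^1(K_2,V)$, and $S^{(2)}$ acts trivially on this group.
\end{enumerate}
\end{lem}
\begin{proof}
The group $K_\ell'$ has no $\ell$-torsion, and $\Gamma'=K'\cap\SL_2(\Z)$ is generated by torsion elements. So $H^i(\Gamma',\La)=0$ for $i>0$. By \eqref{les} and \eqref{laz}, the groups $H^1(K',\La)$, $H^2(K',\La)$ and $V^{K'}$ vanish, and $H^1(K',V)=\bigoplus_pH^3(K'_p,\La)$. As $K/K'$ is cyclic, this gives everything except (2).

For (2), apply \eqref{ss} to $H=K_2$ and $\Gamma=\SL_2(\Z)\cap K_2K^\circ$. This $\Gamma$ has no $2$-torsion, so $H^1(K_2,V^{K^\circ})=H^3(K_2,\La)$. The identification is compatible with shrinking and conjugating $K^\circ$.
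\end{proof}

2.3. Let $\CS_p=C_c(\Q_p^2,\Z)$, where $\Q_p^2$ consists of row vectors. Let $1_p$ be the indicator function of $\Z_p^2$, and put $\X_p=\Z_p^2\setminus p\Z_p^2$. For a finite set of primes $R$, put $\CS_R=\bigotimes_{p\in R}\CS_p$, $\Q_R=\prod_{p\in R}\Q_p$ and $Z_R=\prod_{p\in R}\Z_p^\times$. Let $\gen R\subset\Q_{>0}$ be generated by $R$, so that $\Q_R^\times=Z_R\times\gen R$. Define
\[\CD_R:=(\CS_R)_{\gen R},\qquad\CD:=\varinjlim_R\CD_R,\qquad D_R:=\CD_R\otimes\La,\qquad D:=\CD\otimes\La,\]
where the transition maps tensor with $1_p$. The $G$-module $\CD$ is the universal ordinary distribution. It is generated by the indicator functions $[x]$ of $x+\hat\Z^2$ for $x\in(\Q/\Z)^2$, with the relations $[x]=\sum_{my=x}[y]$. Evaluation at the origin is well defined on it.

As a $\Q_p^\times$-module, $\CS_p$ is an extension of the modules compactly induced from the $\Z_p^\times$-modules $C(\X_p,\Z)/\Z$ and $\Z1_p$. Hence $\CS_R$ is free over $\Z[\gen R]$. This remains true if we replace some factors by their invariants under open subgroups of $K_p$, by $C_c(\{0\}\times\Q_p,\Z)$, or by $C_c(\Q_p^\times\times\Q_p,\Z)$. Freeness has three consequences, for any abelian group $A$.

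First, for a group $H$ acting through $\GL_2(\Q_R)$,
\begin{equation}\label{shift}
H^i(H,\CD_R\otimes A)=H^{i+|R|}(H\times\gen R,\CS_R\otimes A).
\end{equation}
Secondly, $C_c(Z_R\times\Q_R,A)=C_c(\Q_R^\times\times\Q_R,A)_{\gen R}$ embeds in $\CD_R\otimes A$. It contains $\phi|\prod_{p\in R}(n_p-1)$ for all $\phi\in\CD_R\otimes A$ and $n_p\in n(\Q_p)$.

Thirdly, fix $p$ and put $B=\varinjlim_{R\not\ni p}\CD_R\otimes A$. The relation $1_p-1_p|p=1_{\X_p}$, with a choice of basis away from $p$, gives an exact sequence of $\GL_2(\Z_p)$-modules
\begin{equation}\label{pres}
0\to B\to B1_p\oplus C(\X_p,B)\to\CD\otimes A\to0.
\end{equation}
The second component of the first map is the inclusion of the constants.

\begin{lem}\label{dist}
\begin{enumerate}
\item Let $H$ be a product, over some set of primes, of open subgroups $H_p\subseteq K_p$ topologically generated by unipotent elements. Then $(\CD\otimes A)^H$ is obtained by replacing each corresponding $\CS_p$ by $\CS_p^{H_p}$. In particular $D^H$ is divisible and $D^K=\La[0]$.
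\item Take $A=\La$, and let $B_0\subse B$ be the fixed part of the scalar $p$. Then $D^{S_p}=0$ and $H^1(S_p,D)=\Hom(\mu(\Q_p),B_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The stabilizers of the points of $\X_p$ generate $H_p$, so $H^1(H_p,B)\to H^1(H_p,C(\X_p,B))$ is injective. Hence \eqref{pres} stays exact on invariants. Repeat this at each prime.

(2) Let $A$ be finite. The module $C_c(\Q_p^2\setminus0,A)$ is induced from the module $C_c(\Q_p^\times,A)$ of the Borel subgroup of $S_p$. The group $\Q_p$ has no higher cohomology with trivial coefficients of finite exponent. So by Shapiro's lemma the cohomology is $H^*(\Q_p^\times,C_c(\Q_p^\times,A))$, which is $A$ in degree $1$ and zero elsewhere. As $(\CS_p\otimes A)^{S_p}=0$, the connecting map $A\to A$ for evaluation at the origin is injective, hence bijective. Therefore
\begin{equation}\label{loc}
H^i(S_p,\CS_p\otimes A)=0\quad(i\leq1),\qquad H^i(S_p,\CS_p\otimes A)=H^i(S_p,A)\quad(i\geq2).
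\end{equation}
By Moore's theorem \cite{Mo}, $H^2(S_p,A)=\Hom(\mu(\Q_p),A)$. These statements pass to all torsion $A$. Now apply \eqref{shift} and the Hochschild--Serre sequence, using that $\CS_{R\setminus p}$ is free over $\Z[\gen{R\setminus p}]$.
\end{proof}

2.4. The functions that vanish at the origin form an induced $\gen\ep$-module. So for $i>0$, evaluation at the origin and \eqref{shift} give
\begin{equation}\label{tate}
\hat H^i(\CD_R\otimes A)\simeq H^{i+|R|}(\gen\ep\times\gen R,A).
\end{equation}
Thus $G$ acts trivially on $\hat H^*(D)$, and $S^{(p)}$ acts trivially on $\hat H^*(B)$.

Let $\ell=2$ and $\CA_R=\F_2[X_p:p\in R]/(X_p^2:p\in R)$. We have $H^*(\gen\ep\times\gen R,\F_2)=\CA_R[X]$, where $X$ is the sign character and $X_p$ is the valuation at $p$. Setting $X=1$ identifies $\hat H^i(\CD_R/2)$ with $\CA_R$. Let $\CA_R^j$ be the span of the monomials that omit exactly $j$ variables. Since $H^m(\gen\ep,\La)$ is $\Z/2$ for odd $m$ and zero for even $m>0$,
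\[\hat H^0(D_R)=\CA_R^{odd},\qquad\hat H^1(D_R)=\CA_R^{even},\]
and the inclusion $\CD_R/2\subset D_R$ induces the two projections. We put $\CA'_R=\CA_R^3\oplus\CA_R^5\oplus\cdots$.

Every class in $\hat H^0(D_R)$ is represented by $\phi/2$, where $\phi\in\CS_R$ satisfies
\begin{equation}\label{kos}
\phi+\phi|\ep=\sum_{p\in R}\psi_p|(p^{-1}-1),\qquad\psi_p\in\CS_R.
\end{equation}
Computing \eqref{tate} with the Koszul complex, we see that its component in $\CA^1_R$ is $(\psi_p(0)\bmod2)_p$.

\begin{lem}\label{tateN}
Let $\ell=2$ and $H=K_1(N)$, and let $R$ be the set of primes dividing $N$. If $e=0$ or $e\geq3$, then $(\CD\otimes A)^H\subseteq\CD_R\otimes A$ induces an isomorphism on $\hat H^*$. If $e=2$, then $\hat H^0(D^H)=\hat H^0(D^{K_1(M)})$. If $e=1$, then $\hat H^0(D^H)$ is the direct sum of the latter group and its translate by $\delta_2$.
\end{lem}
\begin{proof}
By Lemma~\ref{dist}, the proof of \eqref{tate} applies with the origin replaced by the fixed locus $\prod F_p$ of $\ep$ in $\prod_{p\in R}\Q_p^2/H_p$. We have $F_p=\{0\}$ unless $p=2$ and $e\in\{1,2\}$. In those cases $\ep$ fixes two orbits, respectively one orbit, in $\X_2$. Then $\Z_2^\times$ acts trivially on $C_c(F_2,\Z)$, and this module is free over $\Z[\gen2]$ with basis $\{1_2,1_2|\delta_2\}$, respectively $\{1_2\}$.
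\end{proof}

\section{Comparison with the Siegel units}
\textbf{3.1. Fourier expansions.} We use the unbounded denominators theorem (\cite{CDT}, Theorem 1.0.1 and Remark 6.3.1). Let $f$ be holomorphic on the upper half plane, invariant under a subgroup of finite index in $\SL_2(\Z)$, and meromorphic at the cusps. The theorem says that if the Fourier coefficients of $f$ are integers of a number field, then $f$ is invariant under a congruence subgroup.

Let $n$ be a power of $\ell$, let $6\ell\mid N$, and let $R$ be the set of primes dividing $N$. Put $t=q^{1/N}$, $O=\Z_\ell\otimes\Z[\mu_N]$ and $\W=1+tO[[t]]$. A class $v\in E_N$ is represented by a regular function $f\neq0$ on $Y(N)$ whose divisor is divisible by $n$. Let $O_\fp$ be the completion of $\Z[\mu_N]$ at a prime $\fp\mid p$. The ring $O_\fp[[t]][1/pt]$ is factorial and contains the expansions of all regular functions. So, up to a constant and a power of $t$, we have $f=u_\fp f_\fp^n$ in this ring, with $u_\fp\in1+tO_\fp[[t]]$. The $u_\fp$ with $\fp\mid\ell$ define a homomorphism
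\[u:E_N\to\W/\W^n.\]

\begin{lem}\label{qexp}
We have $u(v)=1$ if and only if $v$ vanishes in $E$. Moreover $E^{S_p}=0$ for every $p$, and $V^{S_2}=0$ if $\ell=2$.
\end{lem}
\begin{proof}
Normalize $f$ to have leading coefficient $1$. For $\fp\nmid\ell$ the series $u_\fp$ is an $n$-th power, and $f^{1/n}$ is integral at almost all $\fp$. So $u(v)=1$ if and only if $f^{1/n}$ has bounded denominators. This happens if and only if $f^{1/n}$ is a congruence function.

If $v$ is fixed by $S_p$, then by smoothness it is fixed by a rational matrix $\diag(p^j,p^{-j})$ with $j>0$. Let $w$ be the $n$-th root, with constant term $1$, of a representative of $u(v)$, and put $m=p^{2j}$. Then $w(t)/w(t^m)$ is integral. Hence so is $w=\prod_{i\geq0}w(t^{m^i})/w(t^{m^{i+1}})$, and $v=0$.

Finally, $\SL_2(\Z[1/2])$ has the congruence subgroup property \cite{Se}. So \eqref{ss} embeds $V^{S_2}$ in $H^2(S_2,\La)=\Z/2$. Then $G_k$ acts trivially on $V^{S_2}$, and $V^{S_2}=E^{S_2}=0$.
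\end{proof}

We regard $\W$ as the group of big Witt vectors, with operators $\mathbf V_mw=w(t^m)$ and $\mathbf F_mw=\prod_{\zeta^m=1}w(\zeta t^{1/m})$. Let $\pr:\W\to\W_R$ be the truncation that kills $1-xt^d$ for all $d\notin\gen R$. Since the primes outside $R$ are invertible in $O$, we have the usual decomposition
\begin{equation}\label{witt}
(\pr\circ\mathbf F_m)_m:\W\xrightarrow{\ \sim\ }\prod_{(m,N)=1}\W_R.
\end{equation}

\textbf{3.2. The Siegel classes.} The formula
\[h([x])=\prod_{y\equiv x_1\ (1),\ y>0}(1-q^y\ee(x_2))\]
respects the relations of $\CD$. If $\phi\in\CS_R$ is invariant under translation by $\{0\}\times\prod_{p\in R}\Z_p$, then
\begin{equation}\label{prod}
h(\phi)=\prod_{0<x\in\Z[1/N]}\ \prod_{y\in\Z[1/N]/\Z}(1-q^x\ee(y))^{\phi(x,y)}.
\end{equation}
For $x\neq0$, the series $h([x]+[-x])$ is the Siegel function $g_x$ divided by its leading term. The following facts hold up to roots of unity (\cite{KL}, Chapter 2). The leading coefficient of $g_x$ is $2\sin\pi x_2$ if $x_1=0$, and is $1$ otherwise. For $\kappa\in K$,
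\begin{equation}\label{sieg}
g_x|\kappa=g_{x\kappa},\qquad g_{-x}=g_x,\qquad\prod_{my=x}g_y=g_x,\qquad\prod_{my=0,\ y\neq0}g_y=m.
\end{equation}

Let $\CU=\{\phi\in\CD^+:\phi(0)=0\}$. For $\phi\in\CU$, the series $h(\phi)$ is integral, and its square comes from a product of Siegel functions. By the unbounded denominators theorem, $q^{\ord\,\phi}h(\phi)$ is a unit on $Y$, where $\ord[x]=B_2(x_1)/4$. This defines a $G$-equivariant map $\CU\to\mathcal O(Y)^\times/k^\times$, and hence a Kummer map
\[E_0:=\CU\otimes\La\to E.\]
Inside $D$ we have $(1+\ep)D=E_0\oplus\La[0]$. By \eqref{tate}, $S$ acts trivially on $D^+/E_0$.

\begin{lem}\label{inj}
The map $E_0\to E$ is injective.
\end{lem}
\begin{proof}
Suppose not. The kernel is $G$-stable and has no nonzero vector fixed by any $n(\Q_p)$. So it contains a nonzero element $\phi/\ell$ with $\phi$ supported on $Z_R\times\Q_R$, for some $R$. After scaling and translating by $Z_R$, we may assume that $\phi$ is supported on $N^{-1}Z_R\times\Q_R$, that \eqref{prod} applies, and that $\phi(1/N,\cdot)\not\equiv0\pmod\ell$.

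Put $f=\prod_y(1-\ee(y)t)^{\phi(1/N,y)}$, and enlarge $O$ to contain its coefficients. Then $\pr f=\pr\,h(\phi)$ is an $\ell$-th power by Lemma~\ref{qexp}. For $(m,N)=1$, the series $\mathbf F_mf$ is a Galois conjugate of $f$. So $f$ is an $\ell$-th power by \eqref{witt}, and $f^{1/\ell}$ has algebraic integer coefficients. By Fatou's theorem \cite{Fa}, an algebraic series in $\Z[[t]]$ that converges in the unit disc is rational. Applied to the traces of the integral multiples of $f^{1/\ell}$, this shows that $f^{1/\ell}$ is rational, a contradiction.
\end{proof}

Call a vector $x$ of an $S$-module \emph{degenerate} if, for some finite set $R$, we have $x|\prod_{p\in R}(g_p-1)=0$ for all $g_p\in S_p$. It suffices to check this for $g_p\in n(\Q_p)$. The degenerate vectors form a submodule, which is zero if no $S_p$ fixes a nonzero vector.

\begin{prop}\label{deg}
Every vector of $E/E_0$ is degenerate.
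\end{prop}
\begin{proof}
Consider first the $v\in E_N$ such that $\pr\,u(v|z)=1$ for all $z\in Z_R$. They form a group stable under the diagonal matrices of $\GL_2(\Z/N)$, and hence under $T_r$ for $r\notin R$, by \eqref{ES}. We have
\[u(T_rv)=\mathbf F_ru(v)\cdot\mathbf V_ru(v|\gen r).\]
Also $\pr\,\mathbf F_m\mathbf V_r$ is trivial if $r\nmid m$, and is the $r$-th power of $\pr\,\mathbf F_{m/r}$ otherwise. By induction on $m$, we get $\pr\,\mathbf F_mu(v)=1$ for all $m$ prime to $N$ and all $v$ in this group. By \eqref{witt} and Lemma~\ref{qexp}, these $v$ vanish in $E$.

Now let $v\in E_N$ be arbitrary, and put $v'=v|\prod_{p\in R}(n_p-1)$ with $n_p\in n(\Q_p)$. We enlarge $N$ as needed, without changing $R$. The element $n_p$ acts on expansions by $t\mapsto\zeta_pt$, with $\zeta_p$ of $p$-power order. Every element of $\W_R$ is a convergent product of $\Z_\ell$-powers of the $1-\zeta t^d$, with $\zeta\in\mu_N$ and $d\in\gen R$. For all but finitely many such $d$, some $\zeta_p^d$ equals $1$. Hence, modulo $n$-th powers, we have a finite product
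\[\pr\,u(v'|z)=\prod_{x\in\gen R}\ \prod_{y\in\Z[1/N]/\Z}(1-q^x\ee(y))^{m_z(x,y)}.\]
We may choose the integers $m_z(x,y)$ locally constant in $z$, with $m_{-z}=m_z$.

Since $\Q_R^\times=Z_R\times\gen R$, there is a unique $\phi\in C_c(\Q_R^\times\times\Q_R,\Z)$ with $(\phi|z)(x,y)=m_z(x,y)$ for $x\in\gen R$ and $z\in Z_R$. It is even and defines a product of Siegel functions. By \eqref{prod} and the first paragraph, $v'=\phi/n\in E_0$.
\end{proof}

\textbf{3.3. The embedding.} For $\ell=2$, let $\hat D$ be the $G$-module of $1$-cocycles $S_2\to D$. Embedding $D$ as the coboundaries, we get
\[0\to D\to\hat D\to\Xi\to0,\qquad\Xi:=H^1(S_2,D).\]
By Lemma~\ref{dist}, $2\Xi=0$. The group $S_2$ acts trivially on $\Xi$, and hence on $\hat D^+/E_0$. Also $\hat D^{S_2}=0$.

\begin{thm}\label{embed}
If $\ell$ is odd, then $E=E_0$. If $\ell=2$, the inclusion $E_0\subset D$ extends to a $G$-equivariant embedding $E\subset\hat D^+$.
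\end{thm}
\begin{proof}
Let $F$ be the quotient of the push-out $(E\oplus D)/E_0$ by its degenerate vectors. Both $E$ and $D$ embed in $F$, and $F/D$ consists of degenerate vectors by Proposition~\ref{deg}. Moreover $F^{S_p}=0$ for all $p$. Indeed, if $x$ in the push-out lifts an invariant, then for large $R$ all the vectors $x|\prod_R(g_r-1)$ are degenerate and lie in $D$. So they vanish, and $x$ is degenerate.

We claim that $(F/D)^{S_p}=0$ unless $p=\ell=2$. This group embeds in $H^1(S_p,D)$, which is zero if $p=\ell$ is odd. So let $p\neq\ell$.

First, $\GL_2(\Z_p)$ fixes $F^{K_p}$. It fixes $D^{K_p}=B$. It fixes $E^{K_p}$, because these classes come from levels prime to $p$, where inertia at $p$ acts trivially. Now let $x\in F^{K_p}$, and take $g\in S_r$ and $g'\in S_{r'}$, with $p,r,r'$ distinct. We have $x|(1-\ep)\in B$. By \eqref{tate} there is $y\in B$ such that $x'=x|(g-1)-y$ is even. Then $x'\in E+D^+$, so $x'|(g'-1)\in E^{K_p}$. Thus $\GL_2(\Z_p)$ fixes $x|(g-1)(g'-1)$. As $F$ has no degenerate vectors, it fixes $x$.

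By \eqref{pres} and Shapiro's lemma, $H^1(K_p,D)=0$. So a class in $(F/D)^{S_p}$ has lifts $x\in F^{K_p}$ and $x^*\in F^{K_p^*}$. By the previous paragraph, $x-x^*\in D$ is fixed by the Iwahori subgroup of $G_p$. This subgroup is generated by the stabilizers of $(1,0)$ and $(0,1)$, and it has two orbits on $\X_p$. So \eqref{pres} shows that its invariants are $B+B|\delta_p=D^{K_p}+D^{K_p^*}$. We may therefore take $x=x^*$. Then $x\in F^{S_p}=0$, which proves the claim.

If $\ell$ is odd, the claim gives $F=D$. So $E\subseteq D^+=E_0\oplus\La[0]$, and $E\cap\La[0]\subseteq V^K=0$. If $\ell=2$, the claim shows that $S_2$ acts trivially on $F/D$. We then send $x\in F$ to the cocycle $g\mapsto x|(g-1)$.
\end{proof}

\section{The metaplectic classes}
In this section and the next, $\ell=2$. Let $\bar E$ be the image of $E$ in $\Xi$.

\textbf{4.1. The local picture.} Put $\X=\X_2=(\Q_2^2\setminus0)/2^\Z$. Then $D_{\{2\}}=\La1_2\oplus Q$, where $Q=C(\X,\La)/\La$ is a $G_2$-submodule. Put $Q'=C(\X/\ep,\La)/\La\subset Q$. Let $\hat D_2$ be the module of cocycles $S_2\to D_{\{2\}}$. It contains $D_{\{2\}}$ with index $2$.

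Let $\tilde S\to S_2$ be the metaplectic double cover, with kernel $\{1,\zeta\}$ (see \cite{Ge}, Chapter 2). Unipotent elements have canonical lifts. The preimage of the diagonal torus is abelian, and the lifts $\tilde\ep$ of $-1$ are central of order $4$. Conjugation by $\diag(x,1)$ multiplies a lift of $\diag(y^{-1},y)$ by the Hilbert symbol $(x,y)$.

The closed subgroup generated by the lifts of the unipotent elements of $K_1(2^e)\cap K_2$ contains $\zeta$ if and only if $e\leq2$. To see this, note that the multiplier of $\sum q^{m^2}$ splits the cover over $K_1(4)\cap K_2$. The splitting agrees with the canonical lifts at the cusps $0$ and $\infty$, whose unipotent stabilizers generate $\Gamma_1(4)$. At the cusp $1/2$ it differs from them exactly on the odd powers of the unipotent generator, and these are not in $\Gamma_1(8)$.

\begin{lem}\label{local}
\begin{enumerate}
\item The set $\hat D_2\setminus D_{\{2\}}$ contains a vector fixed by $K_1(2^e)$ if and only if $e\geq3$. In that case we can choose one of order $2$ whose cocycle on $\Z_2^\times$ is sent, by \eqref{shift} and evaluation at the origin, to $\lambda_2^2\in H^2(\Q_2^\times,\F_2)$. Here $\lambda_2$ is the character of conductor $4$ with $\lambda_2(2)=0$.
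\item There is an even $x_0\in\hat D_2\setminus D_{\{2\}}$ such that $S_2$ fixes $x_0$ modulo $Q'$, $2x_0\in Q$, and
\[x_0|\diag(5,1)\equiv x_0+\tfrac121_2\pmod Q.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tilde t$ be a lift of $\diag(1/2,2)$, and let $\tilde\X$ be the left quotient of $\tilde S$ by the group generated by $n(\Q_2)$ and $\tilde t$. This is a double cover of $\X$. If $f\in C(\tilde\X,\La)$ and $f|\zeta=f+\frac12$, then $g\mapsto f|\tilde g-f$ is a cocycle $\{f\}:S_2\to Q$. The coset $\{f\}+D_{\{2\}}$ consists of all such cocycles plus multiples of $1_2$.

If $K_1(4)$ fixed $\{f\}$, then $\tilde g\mapsto f|\tilde g-f$ would be a character. It would be nonzero on $\zeta$, and zero on the lifts of unipotent elements, since these have fixed points. This is impossible. In particular $\{f\}\notin D_{\{2\}}$.

If $e\geq3$, then $\zeta$ acts freely on the orbits of the group generated by the lifts of unipotent elements. This is because an element above $K_2$ with a fixed point is such a lift. So there is an invariant $f$ with values in $\frac12\Z/\Z$. The scalars $\Z_2^\times$ act through left multiplication by their preimage in the torus of $\tilde S$. The class of this extension of $\Z_2^\times$ is $\lambda_2^2$, and it is the image of our cocycle under the connecting map of the complex $\F_2\to C(\X,\F_2)$. This complex embeds in $\CS_2/2\xrightarrow{1-[2]}\CS_2/2$ by $1\mapsto1_2$, which proves (1).

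For (2), take $x_0=\{f\}$ with $f|\tilde\ep=f+\frac14$. Only the last assertion needs proof. Let $f'$ be obtained from $f$ by conjugation by $\diag(5,1)$. Since $(5,2)=-1$, the difference $f'-f$ is a function on $\Q_2^2\setminus0$ which changes by $\frac12$ under multiplication by $2$. Modulo $C(\X,\La)$ it is half the valuation, whose cocycle is the coboundary of $\frac121_2$.
\end{proof}

\textbf{4.2. The action of the centre.}

\begin{prop}\label{centre}
We have $\bar E\subseteq\Xi^Z$.
\end{prop}
\begin{proof}
By Lemma~\ref{dist}, an element $\phi\in\bar E$ is an even element of $D_R[2]$ fixed by the scalar $2$, for some nonempty set $R$ of odd primes. The group $\Z_2^\times$ acts trivially on $\Xi$. Let $\CC$ be the group of even functions in $C_c(Z_R\times\Q_R,\Z)$ fixed by the scalar $2$. By \S2.3, we have a $G_2$-equivariant embedding $\hat D_2\otimes\CC\subset\hat D$.

For $n_p\in n(\Q_p)$, write $\phi|\prod_R(n_p-1)=\psi_0/2$ with $\psi_0\in\CC$. Then $x_0\otimes\psi_0\in E+D^+$. Fix $r\in R$, take $n'\in n(\Q_r)$, and put $\psi=\psi_0|(n'-1)$. Then $x:=x_0\otimes\psi\in E$. No $n(\Q_p)$ with $p\in R$ fixes a nonzero vector of $D_R$. So it suffices to show that $Z_R$ fixes $\psi$ modulo $2$.

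\emph{Step 1.} Let $\CC_0\subset\CC$ be the saturation of the span of the translates of $\psi$ by the diagonal matrices of $\GL_2(\hat\Z)$. It has finite rank. Let $K^\circ$ be a principal congruence subgroup of $\prod_{p>2}K_p$, of level $m\geq3$, which fixes $\CC_0$. Put
\[E'=Q'\otimes\CC_0\subset E_0,\qquad W=(V^{K^\circ}/E')^{K_2}.\]
Then $x$ defines an element of $W$. The map $H^1(K_2,E')\to H^1(K_2,V^{K^\circ})$ will be seen to vanish, so that we have an exact sequence
\[H^1(\Gamma(m),\La)\to W\to H^1(K_2,Q')\otimes\CC_0\to0,\]
whose first map has finite kernel.

By Shapiro's lemma and Lemma~\ref{coh}, $H^1(K_2,Q')$ is the quotient of $H^1(\pm n(\Z_2),\La)$ by the characters of $K_2$. One of these is nontrivial on $-1$. So $H^1(K_2,Q')$ is a quotient of $H^1(n(\Z_2),\La)$. It is divisible, and $\diag(y,1)$ acts on it by $y$. By Lemma~\ref{coh}(2), the map above kills $H^1(K_2,Q')\otimes\psi$, since $\psi=\psi_0|(n'-1)$. It kills the translates for the same reason, and so it is zero by divisibility.

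Hence $W$ is divisible of finite corank. Its rational Tate module has a $G_\Q$-stable filtration with three graded pieces: the Tate module of the Jacobian of $X(m)$, a representation of $\mathrm{Gal}(\Q(\mu_m)/\Q)$, and $\CC_0\otimes\Q_2(1)$. Let $U$ be their direct sum. Each piece comes from a $2$-divisible group over $\Z_2$, and their Frobenius weights are distinct.

\emph{Step 2.} For $\tau\in G_\Q$, put $\tau^*=\chi_2(\tau)\gen{\chi(\tau)}\tau^{-1}$, where $\chi_2$ is the $2$-adic component of $\chi$. On $W$ the operators $\gen d$ depend only on $d$ modulo $m$. Let $\T$ be the $\Z_2$-algebra of endomorphisms of $W$ generated by them and by all the $\tau+\tau^*$. By \eqref{ES} and Chebotarev's theorem, $\T$ commutes with $G_\Q$. Since the weights are distinct, $\T$ acts faithfully on $U$.

Let $\CR\subset\mathrm{End}(U)\times\mathrm{End}(U)^{op}$ be the $\Z_2$-algebra generated by the pairs $(\tau,\tau^*)$ and $(\gen d,\gen d)$. Adding the two coordinates is a $\Z_2$-linear map $\CR\to\T$. Under left multiplication by inertia at $2$, the module $\CR$ is a lattice in a subrepresentation of a power of $U\oplus U^\vee(1)$. So $\CR/2\CR$ comes from a finite flat group scheme killed by $2$, over an unramified extension of $\Z_2$.

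By Fontaine's theorem (\cite{Fo}, Th\'eor\`eme A), the ramification groups of index $>1$, in Serre's upper numbering, act trivially on such a module. By local class field theory, the group of index $2$ contains an element $\iota$ with $\chi_2(\iota)=5$. Thus $\iota-1\in2\CR$, and
\[\tau\iota+(\tau\iota)^*-\tau-\tau^*\in2\T\qquad\text{for all }\tau\in G_\Q.\]

\emph{Step 3.} Let $z\in Z_R$, and choose $\tau$ with $\chi(\tau)=z$. Apply the last relation to $x$, and reduce modulo $Q\otimes\CC$, which contains $2x$. By Lemma~\ref{local}(2), we get
\[\tfrac121_2\otimes\psi|\big(\diag(1,z)+\diag(z^{-1},1)\big)=0.\]
This says that $\psi|z\equiv\psi\pmod2$.
\end{proof}

\textbf{4.3. The module $\Xi^Z$.} Let $\hat E$ be the preimage of $\Xi^Z$ in $\hat D^+$, so that $E\subseteq\hat E$. For odd $p$, put
\[\Theta_p:=H^1(\Q_p^\times,\CS_p/2)=\F_21_p\oplus\big(C(\X_p,\F_2)/\F_2\big)^{\Z_p^\times}.\]
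The $G_p$-translates of $1_p$ span the hyperplane $\Theta_p^0=\F_21_p\oplus C(\mathbb P^1(\Q_p),\F_2)/\F_2$. A complement is spanned by any function $\theta_p$ with $\theta_p(zy)=\theta_p(y)+\lambda_p(z)$. Under evaluation at the origin, $\Theta_p^0$ maps onto the line in $H^1(\Q_p^\times,\F_2)$ spanned by the valuation. The element $\theta_p$ maps to $\lambda_p$, extended by $\lambda_p(p)=0$.

Let $2\in R$. As $D^{S_2}=0$, we have $H^1(S_2,\CD_R/2)^Z=H^1(S_2\times Z_R,\CD_R/2)$. Apply \eqref{shift}, \eqref{loc} and the K\"unneth formula for $Z_R\times\gen R=\prod\Q_p^\times$. This gives
\begin{equation}\label{kun}
\Xi^Z=\varinjlim_R\ \F_2\xi\otimes\bigotimes_{p\in R,\ p\neq2}\Theta_p,
\end{equation}
where $\xi$ generates $H^2(S_2\times\Q_2^\times,\CS_2/2)$.

\begin{prop}\label{level}
Let $H=K_1(N)$.
\begin{enumerate}
\item If $e\leq2$, then $\hat E^{H_2}\subset D$.
\item If $e\geq3$, then $(\Xi^Z)^H$ has dimension $c$, and there is a linear map $\rho$ from it onto $P$ with the following property. An element $\phi$ lifts to some $x\in\hat E^H$ if and only if $\rho(\phi)\in\CA^{odd}$. In that case $\rho(\phi)$ is the class of $2x$ in $\hat H^0(D^H)$.
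\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi=\xi\otimes\theta\neq0$. Since $D^{H_2}$ is divisible, if $\phi$ lifts to $\hat D^{H_2}$, then it has such a lift of order $2$. The cocycle on $S_2\times Z_R$ of any lift of order $2$ has class $\xi\otimes\theta$. So an $H_2$-fixed lift exists if and only if the restriction of this class to $H_2\times Z_R$ is inflated from $Z_R$. By Lemma~\ref{dist}(1) and the K\"unneth formula, this holds if and only if it holds for $\xi$. By Lemma~\ref{local}, that means $e\geq3$. This proves (1).

For $p^j\|M$, the group $H_p$ is pro-$p$ and has $p^{\lfloor j/2\rfloor}+p^{\lfloor(j-1)/2\rfloor}$ orbits on $\mathbb P^1(\Q_p)$. For $p\nmid N$ we have $\Theta_p^{K_p}=\F_21_p$. This gives the dimension.

By the first paragraph, $\phi\in(\Xi^Z)^H$ has a lift $y\in\hat D^H$ of order $2$. Let $\rho(\phi)\in\CA$ be the class of $y|(\ep-1)$ in $\hat H^1((\CD/2)^H)$. By Lemma~\ref{local}(1), it is the restriction to $\gen\ep\times\gen R$ of the product of $\lambda_2^2$ and the image of $\theta$. Here $\lambda_2^2$ restricts to $X^2$, the valuation at $p$ restricts to $X_p$, and $\lambda_p$ restricts to $L_p$ when $X=1$. So $\rho$ has image $P$.

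An even lift has the form $x=y-d$, with $d\in D^H$ and $d|(\ep-1)=y|(\ep-1)$. By Lemma~\ref{tateN}, it exists exactly when $\rho(\phi)$ has no component in $\CA^{even}$. Then $2x=y|(\ep-1)-d|(\ep+1)$ has class $\rho(\phi)$.
\end{proof}

\section{Existence of the metaplectic classes}
The aim of this section is the following

\begin{thm}\label{exist}
The group $S$ acts trivially on $\hat E/E$.
\end{thm}

We use the following criterion.
\begin{equation}\label{crit}
\text{An element $x\in\hat D^+$ lies in $E$ if its cocycle $S_2\to E_0$ is a coboundary in $V$.}
\end{equation}
Indeed, suppose that $v\in V$ has the same cocycle. Then $(\sigma-1)v\in V^{S_2}=0$ for $\sigma\in G_k$. So $v\in E$, and $x-v\in\hat D^{S_2}=0$.

\textbf{5.1. Adding a prime.} Put $A=\Z/4$. For odd square-free $d$, let $\B_d$ be the group of norm one elements in the quaternion algebra over $\Q$ of discriminant $d$. If the algebra is definite, put $\CC_d=C(\B_d\backslash S^{(d)},A)$. By strong approximation, $\CC_d^{S_p}=A$ for $p\nmid d$. If it is indefinite, let $V_d$ be the direct limit of the groups $H^1(\,\cdot\,,A)$ of the connected Shimura curves of level prime to $d$. Thus $V_1=V[4]$.

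Suppose that the algebra is indefinite, and let $w\nmid2d$ be a prime. We recall the reduction modulo $w$ of the connected towers of levels $K_w$, $K_w^*$ and $I_w$ (\cite{DR} for $d=1$, and \cite{Bu,Ca} for $d>1$). The first two have smooth geometric special fibres $Y_1$ and $Y_2$. The special fibre $Y_{12}$ of the third is the union of $Y_1$ and $Y_2$, crossing at the supersingular points. These points are parametrized by $\B_{dw}\backslash S^{(dw)}$. Hence there is an exact sequence
\begin{equation}\label{DR}
0\to\CC_{dw}/A\to H^1(Y_{12},A)\to H^1(Y_1,A)\oplus H^1(Y_2,A)\to0,
\end{equation}
and a specialization map $H^1(Y_{12},A)\to V_d$.

The projection $\pi_i:Y_{12}\to Y_i$ is the identity on $Y_i$. On the other component it is a Frobenius map $F_i$. The composite $\Phi=F_1F_2:Y_1\to Y_1$ is the $w^2$-power Frobenius, followed by the scalar action of $w^{\pm1}$ on the level structure. All these maps commute with $S^{(dw)}$, and $H^1(Y_1,A)=V_d^{K_w}$.

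\begin{lem}\label{add}
Let $\Sigma$ be a finite set of primes not dividing $dw$, and let $y\in H^i(S_\Sigma,V_d^{K_w})$ be fixed by $\Phi^*$. Suppose that $\nu\in\Z[S^{(dw)}]$ kills $H^i(S_\Sigma,\CC_{dw}/A)$. Then the image of $y|\nu$ in $H^i(S_\Sigma,V_d)$ is fixed by $S_w$.
\end{lem}
\begin{proof}
The class $\pi_1^*y-\pi_2^*F_1^*y$ restricts to $y-\Phi^*y=0$ on $Y_1$, and to zero on $Y_2$. By \eqref{DR} it is killed by $\nu$. So the image of $y|\nu$ is fixed by both $K_w$ and $K_w^*$.
\end{proof}

Let $\Sigma$ be any set of primes that contains $2$ and no divisor of $d$. For $m$ prime to $d$ and to $\Sigma$, let $\Gamma_m\subset\B_d$ be the principal $\Sigma$-arithmetic congruence subgroup of level $m$. Let $V_{d,m}\subset V_d$ be the invariants of the corresponding compact group outside $\Sigma$ and $d$. By \S2.2, the spectral sequence \eqref{ss} gives exact sequences
\begin{align}
&H^1(\Gamma_m,A)\to V_{d,m}^{S_\Sigma}\to H^2(S_\Sigma,A),\label{s1}\\
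&H^2(\Gamma_m,A)\to H^1(S_\Sigma,V_{1,m})\to H^3(S_\Sigma,A)\qquad(d=1).\label{s2}
\end{align}
In the limit over $m$ they are $\B_d$-equivariant, and $\B_d$ acts trivially on the right-hand terms.

\begin{lem}\label{quat}
If $p$ and $v$ are distinct odd primes, then $S^{(v)}$ acts trivially on $H^1(S_2\times S_p,\CC_v/A)$.
\end{lem}
\begin{proof}
Put $d=pv$. We first show that $S^{(d)}$ fixes every $y\in V_d^{S_2}$. The class $y$ comes from a finite level. So there is a Galois number field $L$ such that, for every $w$ split completely in $L$, we have $w\nmid2d$, $y\in V_d^{K_w}$ and $\Phi^*y=y$. Let $\Sigma$ consist of these primes and $2$. Since $(\CC_{dw}/A)^{S_2}=0$, Lemma~\ref{add} with $\nu=1$ shows that $S_\Sigma$ fixes $y$.

We now use a theorem of Prasad and Rapinchuk (\cite{PR}, Theorem B). For the norm one group of a quaternion algebra over $\Q$, it says that the congruence kernel relative to $\Sigma\cup\{\infty\}$ is trivial, provided that $\Sigma$ contains no ramified prime and contains all primes split in a given Galois field. (Its standing hypothesis, the Margulis--Platonov conjecture, is known for these groups.) Hence $\varinjlim H^1(\Gamma_m,A)$ consists of characters of the local norm one groups at $p$ and $v$, and $\B_d$ acts trivially on it. As $\B_d$ is dense in $S^{(d)}$, the assertion follows from \eqref{s1}.

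By Shapiro's lemma, $H^1(S_p,\CC_v)$ is the limit of the groups $H^1(\Gamma,A)$, for the $p$-arithmetic congruence subgroups $\Gamma\subset\B_v$ of level prime to $v$. By the theorem of \v Cerednik and Drinfeld \cite{BC}, these groups uniformize the connected Shimura curves of discriminant $d$ over $\mathbb C_p$, compatibly with $S^{(d)}$. So $H^1(S_p,\CC_v)$ embeds in $V_d$. Since $H^1(S_2,A)=0$, it follows that $H^1(S_2\times S_p,\CC_v)$ embeds in $V_d^{S_2}$, and is a trivial module. So is $H^2(S_2\times S_p,A)$, and the lemma follows.
\end{proof}

\textbf{5.2. The semi-local case.}

\begin{lem}\label{semi}
Let $d=1$, and let $\Sigma$ be the complement of a finite nonempty set of odd primes. Then $\SL_2(\Q)$ acts trivially on $\varinjlim H^2(\Gamma_m,A)$.
\end{lem}
\begin{proof}
Let $\fo$ be the ring of $\Sigma$-integers, and let $m$ be divisible by all primes outside $\Sigma$. Write $t(u)=\diag(u,u^{-1})$. Every element of $\Gamma_m$ is uniquely of the form $\bar n(y)t(u)n(x)$, with $x,y,u-1\in m\fo$.

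Consider a central extension of $\Gamma_m$ by $A$ with a splitting over the diagonal matrices. It splits uniquely over the two unipotent subgroups, since $m\fo$ is uniquely $2$-divisible. With these lifts, it is determined by the function $\gamma$ defined by
\[n(x)\bar n(y)=\gamma(x,y)\,\bar n(y/u)t(u)n(x/u),\qquad u=1+xy.\]
Associativity, and conjugation by $t(s)$ for $s\in1+m\fo$, give
\begin{gather*}
\gamma(x+x',y)=\gamma(x,y)+\gamma(x',y/u),\qquad\gamma(x,y+y')=\gamma(x,y)+\gamma(x/u,y'),\\
\gamma(s^2x,y)=\gamma(x,s^2y).
\end{gather*}
Expanding the third identity with the first two, we get $\gamma((s^2-1)x,y/u)=\gamma(x/u,(s^2-1)y)$. Put $\alpha=x/u$, $\beta=(s^2-1)y$ and $\nu(s)=s^2-1-\alpha\beta$. Then $(s^2-1)u=\nu(s)u^2$. Hence, for $s\neq1$,
\[\gamma(\alpha,\beta)=\gamma(\nu(s)\alpha,\beta/\nu(s))\qquad\text{for all }\alpha\in m\fo,\ \beta\in m(s^2-1)\fo.\]

Now let $\alpha,\beta\in m^3\fo$, and put $s_1=1+m$ and $s_2=(s_1^2+1+\alpha\beta)/2s_1$. Then $s_1^2-1$ generates $m\fo$, $s_2^2-1$ generates $m^2\fo$, and $\nu(s_1)^2=4s_1^2\nu(s_2)$. Apply the last identity twice with $s_1$ and once with $s_2$. This gives $\gamma(\alpha,\beta)=\gamma(4\alpha,\beta/4)$. So $t(2)$ fixes the restriction of our class to $\Gamma_{m^3}$.

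For an arbitrary class $y$, the class $y|(t(2)-1)$ splits over the diagonal matrices. So $(t(2)-1)^2$ kills the limit, and $t(2)^4$ acts trivially on it. The conjugates of $t(2)^4$ generate $\SL_2(\Q)$.
\end{proof}

\begin{prop}\label{ihara}
If $\phi\in\Xi^Z/\bar E$ is fixed by $S_p$ for one odd prime $p$, then it is fixed by $S$.
\end{prop}
\begin{proof}
It suffices to show that a fixed power of the augmentation ideal of $S$ kills $\phi$. The obstruction to lifting an element of $\Xi^Z$ to $\hat E$ lies in the trivial module $\hat H^1(D)$. So we may assume that $\phi$ lifts to $x\in\hat E$. Since $4x$ lies in the divisible group $(1+\ep)D$, we may assume that $4x=0$. The group $S_2\times S_p$ fixes $x$ modulo $E+D^+$, and hence modulo $E$. We have $x|(z-1)\in D^+$ for $z\in Z$. After replacing $x$ by $x|(g-1)$ with $g\in S$, we may assume that $Z$ also fixes $x$ modulo $E$.

For almost all primes $v$, the vector $x$ is fixed by $K_v$ and defines a class $y\in H^1(S_2\times S_p,V_1^{K_v})$. On Kummer classes in $E^{K_v}[4]$, the map $\Phi^*$ acts as $v^2$ times an element of $Z$. Since $v^2\equiv1\pmod4$, we get $\Phi^*y=y$.

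Let $g\in S$ and $x'=x|(g-1)$. By Lemmas~\ref{add} and~\ref{quat} and by \eqref{crit}, the group $S_v$ fixes $x'$ modulo $E$ for almost all $v$. So $x'$ defines a class in $H^1(S_\Sigma,V_{1,m})$, for some $m$ and some $\Sigma$ as in Lemma~\ref{semi}. By that lemma, \eqref{s2} and \eqref{crit}, we have $x'|(\gamma-1)(\gamma'-1)\in E$ for all $\gamma,\gamma'\in\SL_2(\Q)$. This group is dense in $S$.
\end{proof}

\textbf{5.3. Proof of Theorem~\ref{exist}.} Since $S$ acts trivially on $D^+/E_0$, it suffices to show that it acts trivially on $\Xi^Z/\bar E$. We begin with the image $\xi$ of $x_0$.

Let $\gamma=\diag(3,1/3)\in S_3$ and $x=x_0|(\gamma-1)$. Let $K^\circ$ be the odd part of the closure of $\Gamma=\Gamma_0(18)\cap\Gamma_1(3)$; it fixes $x$. The curve $X_0(18)$ has genus zero, so $H^1(\Gamma,\La)$ consists of Kummer classes of units. By \eqref{les} and Lemma~\ref{app}, the group $V^{I_2K^\circ}$ is generated by these classes and by $y_3\in E$. Therefore $V^{I_2K^\circ}\subset E$.

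By Lemma~\ref{coh}(2) and its conjugate, the cocycle of $x$ is the coboundary of some $v\in V^{K^\circ}$ on $K_2$, and of some $v^*\in V^{K^\circ}$ on $K_2^*$. Then $v-v^*\in V^{I_2K^\circ}\subset E$. So for $\sigma\in G_k$ we have $(\sigma-1)v=(\sigma-1)v^*\in V^{S_2}=0$, and $v\in E$. By Proposition~\ref{level}(1), $x-v\in D$. Thus $\gamma$ fixes $\xi$ modulo $\bar E$. As $\gamma$ and $K_3$ generate $S_3$, Proposition~\ref{ihara} shows that $S$ fixes $\xi$ modulo $\bar E$.

By \eqref{kun}, $\Xi^Z$ is generated under $G$ by the vectors $\xi_T=\xi\otimes\bigotimes_{p\in T}\theta_p$, for finite sets $T$ of odd primes. We use induction on $T$. Let $p\in T$ and $g\in S_p$. Then $\xi_T|(g-1)$ lies in the $G$-span of $\xi_{T\setminus p}$, on which $S$ acts trivially modulo $\bar E$. So $S_p$ fixes $\xi_T$ modulo $\bar E$, and so does $S$ by Proposition~\ref{ihara}.\qed

\section{Proof of Theorems~\ref{M1} and~\ref{M2}}
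\textbf{6.1. The last obstruction.} Let $\ell=2$. By Theorem~\ref{exist}, each $x\in\hat E$ defines a cocycle $K\to E$. Let $o(x)\in\bigoplus_pH^3(K_p',\La)$ be its class, as in Lemma~\ref{coh}. Then
\begin{equation}\label{kero}
\ker o=E\oplus\La[0].
\end{equation}
Indeed, if $v\in V$ has the same cocycle as $x$, then $v\in E$ because $V^K=0$. Then $x-v\in\hat E^K=\La[0]$ by Proposition~\ref{level}(1). In particular $o$ kills $(1+\ep)D$.

\begin{lem}\label{obs}
The map induced by $o$ on $\hat H^0(D_R)=\CA_R^{odd}$ has kernel $\CA'_R$. Its image is the $2$-torsion subgroup of $\bigoplus_{p\in R}H^3(K_p',\La)$.
\end{lem}
\begin{proof}
The image lies in that subgroup, whose dimension is at most $|R|=\dim\CA^1_R$. So it suffices to show that the kernel lies in $\CA'_R$.

Write $g_\psi=\prod g_x^{m_x}$ for $\psi=\sum_{x\neq0}m_x[x]$. Let $\mathcal E$ be the quotient of $H^1(Y,\mu_2)$ by the classes of the totally positive real elements of $k$. We claim that $g_\psi$ vanishes in $\mathcal E$ if $\psi$ is even in $\CD$. By \S3.2, it is then a square times $\prod_{x_1=0}(2\sin\pi x_2)^{m_x}$, with $0<x_2<1$. Under $\zeta\mapsto\zeta^s$, the number $2\sin\pi x_2$ acquires the sign $(-1)^{sB_1(x_2)-B_1(sx_2)}$. The periodic Bernoulli function $B_1$, with $B_1(0)=0$, is an odd distribution. So these exponents sum to zero over $\psi$, which proves the claim.

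Now take $\phi$ as in \eqref{kos}, with $o(\phi/2)=0$. After scaling, $\phi$ and the $\psi_p$ are sums of symbols $[x]$. By \eqref{sieg}, $g_\phi$ is a root of unity times $\sqrt m$, where $m=\prod p^{\psi_p(0)}$. By \eqref{tate}, for $\kappa\in K$ we can write $\phi|(\kappa-1)=\phi_\kappa|(1-\ep)$ in $\CD$, with $\phi_\kappa(0)=0$. By the claim, $\kappa\mapsto g_{\phi_\kappa}$ is a well-defined cocycle $K\to\mathcal E$. It lifts the cocycle of $\phi/2$, and its value at $\ep$ is $\sqrt m$.

By \eqref{kero}, the cocycle of $\phi/2$ is a coboundary in $E[2]$. So our lift is a coboundary plus a homomorphism from $K$ to a group of exponent $2$. Both vanish at $\ep$, since $\ep$ acts trivially on $Y$ and is a square in $K$. Hence $\sqrt m$ is a totally positive number times $\alpha^2$, with $\alpha\in k$. As $k$ is abelian, either $\alpha$ or $i\alpha$ is totally real. So the conjugates of $\sqrt m$ all have the same sign, and $m$ is a square. This means that the $\CA^1_R$-component of $\phi/2$ is zero.
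\end{proof}

\textbf{6.2. Descent to level $N$.} Let $\ell$ be arbitrary again. As $J_1(N)=0$ for $N\leq4$, we assume that $N\geq5$. Put $H=K_1(N)$, and let $\partial:V^H\to H^2(H,\La)$ be the map in \eqref{les}. By Theorem~\ref{embed} and Lemma~\ref{dist},
\begin{equation}\label{four}
4E^H\subseteq E\cap(1+\ep)D^H=\CU^H\otimes\La.
\end{equation}

\begin{prop}\label{descent}
The group $\Delta(N)[\ell^\infty]$ is isomorphic to the kernel of $\partial$ on $E^H/(\CU^H\otimes\La)$.
\end{prop}
\begin{proof}
The group $\Delta(N)$ is the torsion subgroup of $\mathrm{Pic}(Y_1(N)_k)$. By Kummer theory, $\Delta(N)[\ell^\infty]$ is the quotient of $H^1(\Gamma_1(N),\La)^{G_k}$ by the classes of units.

The group $H$ is topologically generated by $n(1)$ and $\bar n(-N)$, which generate the local monodromy at the cusps $\infty$ and $0$. Suppose that $v\in H^1(\Gamma_1(N),\La)$ maps into $E$, and let $\sigma\in G_k$. Then $(\sigma-1)v$ is a character of $H$ that is trivial on these two elements, so it is zero. Hence $H^1(\Gamma_1(N),\La)^{G_k}$ maps onto $E^H\cap\ker\partial$, with kernel $H^1(H,\La)$. The classes of units form a divisible group, whose image is $\CU^H\otimes\La$ by \eqref{four}. It remains to show that every character of $H$ is the multiplier of a unit coming from $\CU^H$.

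The function $g_{(0,j/N)}$ has order $\frac1{12}$ at $\infty$ and order $\frac N2B_2(\frac jN)$ at $0$. So the quotients of these functions for $j=1,2,3$, together with their Fricke transforms, give all characters of order dividing $N\gcd(2,N)$. Let $\psi$ be a character of $H_p$. If $p\nmid N$, it is a power of the $p$-primary part of the multiplier of $g_{(0,1/N)}$. If $p\mid N$, conjugation by diagonal matrices shows that the order of $\psi$ divides $u^2-1$ for all $u\in1+N\Z_p$. This suffices unless $p=2$ and $e=1$. In that case $\psi^8=1$, and the multiplier of $\eta(2z)/\eta(z)$ lets us assume that $\psi(n(1))=1$. Then $\psi^4=1$, because $n(1)\bar n(-2)$ has order $4$.
\end{proof}

\textbf{6.3. Proof of Theorem~\ref{M1}.} By \eqref{four} and Proposition~\ref{descent}, $4\Delta(N)=0$. The map $\pi:X_1(N)\to X_0(N)$ has degree $\varphi(N)/2$. So for $x\in J_0(N)(k)_{tor}$, we have $2\varphi(N)x=\pi_*(4\pi^*x)\in C_0(N)$.\qed

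\textbf{6.4. Proof of Theorem~\ref{M2}.} We may take $\ell=2$. By \eqref{kero} and \eqref{four},
\[\Pi:=E^H/(\CU^H\otimes\La)\ \text{ is the kernel of $o$ on }\ \hat E^H/(1+\ep)D^H.\]
If $e\neq1$, then $H^2(H,\La)=0$ by \S2.2, so that $\Delta(N)=\Pi$.

Suppose that $e\leq2$, and let $R$ be the set of primes dividing $M$. By Proposition~\ref{level}, $\hat E^H/(1+\ep)D^H=\hat H^0(D^H)$. If $e=0$ or $2$, Lemmas~\ref{tateN} and~\ref{obs} give $\Pi=\CA_R'$, which has dimension $2^{\omega-1}-\omega$.

If $e=1$, note that $\delta_2-1$ maps $D^+$ into $E_0$. So the same lemmas give
\[\Pi=\CA_R'\oplus\CA'_R|\delta_2\oplus\CA^1_R|(\delta_2-1),\]
which has dimension $2^\omega-\omega$. The first two summands are represented by elements of $E$ fixed by $K_1(M)$ or by its conjugate under $\delta_2$, so $\partial$ kills them. The third has as a basis the classes $y_p$ of the appendix, for $p\in R$. Now (2) follows from Lemma~\ref{app}.

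Finally let $e\geq3$. By Lemmas~\ref{tateN} and~\ref{obs}, the kernel of $\Pi\to(\Xi^Z)^H$ is $\CA'$, which has dimension $2^\omega-\omega-1$. For $x\in\hat E^H$, the class $o(x)$ has components only at the primes dividing $N$. By Lemma~\ref{obs}, we can move $x$ into $\ker o$ by an even element of $D^H$ if and only if $o(2x)=0$. This holds if and only if the class of $2x$ lies in $\CA'$. So Proposition~\ref{level} gives an exact sequence
\[0\to\CA'\to\Delta(N)\to\rho^{-1}(\CA')\to0,\]
in which multiplication by $2$ is induced by $\rho$. Hence $2\Delta(N)=P\cap\CA'$ has dimension $a$, and
\[\log_2|\Delta(N)|=(2^\omega-\omega-1)+(c-b+a).\]
This proves (3). If $M=1$, then $a=0$ and $b=c=1$, so $\Delta(N)=0$.\qed

Corollary~\ref{list} follows, since $b\leq2^\omega$ and $c\geq3^\omega$ show that $\Delta(N)\neq0$ in case (3).

\begin{remark}
For $J_0(N)$ we have bounded the exponent of $J_0(N)(\Q^{ab})_{tor}/C_0(N)$, but we have not determined its structure. The closure of $\Gamma_0(N)$ is in general not generated by unipotent elements, so Lemma~\ref{dist}(1) and Proposition~\ref{descent} do not apply to it.
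\end{remark}

\section{Appendix}
Here $\ell=2$, and we use only \S2, \S3.1 and \S3.2. Let $p$ be an odd prime. Let $s$ be the indicator function of the set of vectors in $\X_p$ whose first unit coordinate is congruent to one of $1,3,\dots,p-2$. It is fixed by $K_1(p)$, and $s+s|\ep=1_{\X_p}$. So $s/2\in D^+$, and its class spans $\CA^1_{\{p\}}$. Put
\[y_p:=(s/2)|(\delta_2-1)\in E_0^{K_1(2p)}.\]

\begin{lem}\label{app}
The group $H^2(I_2,\La)$ has order $2$. The class $\partial y_p\in H^2(K_1(2p),\La)=H^2(I_2,\La)$ is nonzero if and only if $p\equiv\pm3\pmod8$.
\end{lem}
\begin{proof}
The group $H'=K_1(2)\cap K'$ has index $4$ in $K_1(2)$, and it meets $\SL_2(\Z)$ in a complement of $\gen\ep$ in $\Gamma(2)$. By \eqref{laz}, $H^2(I_2,\La)$ is killed by $4$, and $V^{H'}$ is a quotient of $H^1(\Gamma(2)/\gen\ep,\La)\simeq\La^2$. The ring $\Z_2[\SL_2(\F_2)]$ acts on this module through $M_2(\Z_2)$, with $n(1)$ exchanging the two coordinates. Hence $V^{K_1(2)}$ is divisible.

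By \eqref{les}, $H^2(I_2,\La)$ therefore embeds in $H^2(\Gamma_0(2),\La)$. The group $\Gamma_0(2)$ is the amalgam of $\Z/4$ and $\gen{-1,n(1)}$ along $\{\pm1\}$. So $H^2(\Gamma_0(2),\La)$ has order $2$, and a class in it is detected by the commutator of lifts of $-1$ and $n(1)$.

Let $\psi$ and $\psi^-$ be the indicator functions of $(\pm1+4\Z_2)\times\Z_2$, so that $y_p=\frac12(\psi+\psi^-)\otimes s$. Put $\phi=(\psi\otimes s)|(1+\ep)\in\CU^{K_1(4p)}$. In $\CD$ we have
\[\phi=(\psi-\psi^-)\otimes s+(\psi^--\psi^-|p^{-1})\otimes1_p.\]
So $\phi/2-y_p$ lies in the divisible group $\La(\psi+\psi^-)\subset V^{K_1(2)}$, which $\partial$ kills.

The class $\phi/2$ comes from the multiplier $v\in H^1(\Gamma_1(4p),\La)$ of the square root of the unit attached to $\phi$. Let $\ep_2=-1\in K_2$. Up to sign, the commutator to be computed is
\[(v-v|\ep_2)(n(1))=\tfrac12\,\ord(\phi-\phi|\ep_2)=\ord\big((\psi-\psi^-)\otimes s\big)\in\La.\]
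Scale by $1/4p$. The terms whose first coordinate is divisible by $p$ cancel, and the others give
\[p\sum_{j=1,3,\dots,p-2}(-1)^{\frac{j-1}2}\Big(B_2\big(\tfrac j{4p}\big)-B_2\big(\tfrac j{4p}+\tfrac12\big)\Big)=\sum_j(-1)^{\frac{j-1}2}\frac{p-j}4\equiv\frac{p^2-1}{16}\pmod\Z.\]
This is nonzero exactly when $p\equiv\pm3\pmod8$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} G. W. Anderson, \emph{Kronecker--Weber plus epsilon}, Duke Math. J. 114 (2002).
\bibitem{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque 196--197 (1991).
\bibitem{Bu} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).
\bibitem{CV} F. Calegari and A. Venkatesh, \emph{A torsion Jacquet--Langlands correspondence}, Ast\'erisque 409 (2019).
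\bibitem{Ca} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem{Da} P. Das, \emph{Algebraic gamma monomials and double coverings of cyclotomic fields}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{Fa} P. Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. 30 (1906).
\bibitem{Fo} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).
\bibitem{Ge} S. Gelbart, \emph{Weil's representation and the spectrum of the metaplectic group}, Lecture Notes in Math. 530, Springer, 1976.
\bibitem{Ih} Y. Ihara, \emph{On modular curves over finite fields}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975.
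\bibitem{Ku} D. Kubert, \emph{The square root of the Siegel group}, Proc. London Math. Soc. 43 (1981).
\bibitem{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.
\bibitem{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{Lu} E. Lupoian, \emph{Torsion subgroups of Jacobians of intermediate modular curves}, arXiv:2612.18787.
\bibitem{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem{Mo} C. C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).
\bibitem{N+} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.
\bibitem{Oh} M. Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. 37 (2014).
\bibitem{PR} G. Prasad and A. S. Rapinchuk, \emph{On the congruence kernel for simple algebraic groups}, Proc. Steklov Inst. Math. 292 (2016).
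\bibitem{Re} Y. Ren, \emph{On the torsion subgroups of the modular Jacobians}, arXiv:1709.02088.
\bibitem{Se} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).
\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.
\bibitem{Yo} H. Yoo, \emph{The rational torsion subgroup of $J_0(N)$}, arXiv:2106.01020.
\end{thebibliography}

\end{document}
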